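# Exact Weakly Nonextensive Thermostatistics of the Ising Model with Long-range Interactions

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the ferromagnetic Ising model with $r^{-\alpha}$ couplings in the canonical ensemble of the entropy $S_\chi$ of Salazar, Plastino and Toral, where $\chi=2-\alpha/d$. The solution holds in every dimension $d$ and for all $0\le\alpha<d$. We prove the scaling laws with intensive temperature that those authors tested numerically, and we find the scaling functions. Below a positive temperature the system is completely frozen, and it leaves this state through a first-order transition. A partially ordered phase and a Curie point exist if and only if $\chi<\ln4$. At finite size the first-order transition is rounded by the function $\min(1,e^x)$, in place of the usual logistic one. The same scaling functions hold for every trace-form entropy with the growth of $S_\chi$. No stable entropy with this growth that obeys the first three Khinchin axioms can avoid the freezing while keeping the energy self-averaging.

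*Keywords:* entropy, nonextensivity, long-range interactions, phase transitions.

*PACS:* 05.20.-y; 05.20.Gg; 75.10.Hk; 05.70.Fh

## 1. Introduction

Since the work of Tsallis [1], many generalized entropies have been proposed as a basis for thermostatistics, with long-range forces as one of the main motivations. For $N$ spins with couplings $r^{-\alpha}$ in $d>\alpha$ dimensions, the energy grows as $N^\chi$ with

$$\chi=2-\alpha/d\in(1,2]. \tag{1}$$

The Boltzmann–Gibbs entropy $S_{BG}$ grows only as $N$, so the Gibbs ensemble needs a rescaled temperature or coupling [2,3]. After this rescaling the Ising ferromagnet has the Curie–Weiss thermodynamics [4–6].

Salazar, Plastino and Toral [7] proposed to keep the temperature intensive by changing the entropy. They introduced

$$S_\chi=\sum_\sigma p(\sigma)\,\Lambda(-\ln p(\sigma)),\qquad \Lambda(t)=\tfrac12\,(t^\chi+t^{1/\chi}), \tag{2}$$

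and argued that the energy, entropy and free energy divided by $N^\chi$, and the magnetization divided by $N$, tend to functions of $T$ alone. Their evidence was a simulation at $d=1$, $\alpha=0.8$ and $N\le3000$, in which the collapse of the curves was incomplete.

Entropies with the same growth include the stretched exponential entropy [8] and the $\delta$-entropy [9,10], and they form one of the Hanel–Thurner classes [11]. The macroscopic thermodynamics of powers of $\ln W$ has recently been developed in [12]. Discontinuous transitions have been reported for spin models in the Tsallis ensemble [13], and in a product-state approximation to the Rényi ensemble [14]. To our knowledge, however, the limit proposed in [7] has not been shown to exist, and its scaling functions have not been found.

Here we obtain this limit exactly. With $\eta(m)$ the entropy of one spin of mean $m$ and $\kappa$ an explicit coupling constant, we prove that

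$$\lim_{N\to\infty}\frac{F}{N^\chi}=\frac12\min_{0\le m\le1}\left[\kappa(1-m^2)-T\,\eta(m)^\chi\right]. \tag{3}$$

The temperature is therefore intensive, but the resulting thermodynamics differs qualitatively from the Curie–Weiss one. We determine its full phase diagram and the finite-size law at its first-order transition. We also show that this transition comes from the requirement $S\propto N^\chi$ and not from the particular choice (2).

Section 2 specifies the entropies considered, and Section 3 proves the properties that we need. Section 4 concerns a single two-state system. The Ising model is solved in Section 5, and Section 6 contains the conclusions.

## 2. Entropies with Power Law Nonextensivity

Throughout, $1<\chi\le2$ is fixed, $\langle\cdot\rangle$ is the average over $p$, and $t=-\ln p(\sigma)$. The symbol $\sim$ means that the ratio tends to one.

### A class containing $S_\chi$

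The thermodynamic limit will depend on only two features of the entropy $S$.

**(A)** On distributions that are uniform over $W$ states, $S$ takes a value $S^{eq}(W)\sim\frac12(\ln W)^\chi$.

**(B)** $S(p)\le\frac12\langle t^\chi\rangle+o((\ln W)^\chi)$, uniformly over the distributions on $W$ states.

The factor $\frac12$ is that of (2), and any other factor merely rescales $T$.

We check in Section 3.3 that (A) and (B) hold for every trace-form entropy $\langle\lambda(t)\rangle$ with $\lambda$ locally bounded on $[0,\infty)$ and $\lambda(t)\sim\frac12t^\chi$. Up to normalization, this covers $S_\chi$ and the entropies of [8–10] with exponent $\chi$. By Jensen's inequality, (A) and (B) also hold for $\frac12S_{BG}^\chi$.

### Canonical states

Given a Hamiltonian $\mathcal H$ and a temperature $T>0$, put

$$E=\langle\mathcal H\rangle,\qquad F(p)=E-T\,S(p).$$

A sequence of distributions, one for each size $N$, is called *canonical* if it attains $\inf_pF(p)$ up to $o(N^\chi)$. Exact minimizers are a special case.

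## 3. Main Properties of the Entropy

### 3.1 Concavity

In [7] the concavity of $S_\chi$ was supported by a numerical search for roots. We give an analytic proof.

Let $\phi(p)=p\Lambda(-\ln p)$ and $\psi=\Lambda-\Lambda'$. Then $\phi'(p)=\psi(t)$ and $\phi''(p)=-\psi'(t)/p$. With $\nu=\chi-1$,

$$2\psi'(t)=\chi t^{\chi-2}(t-\nu)+\chi^{-2}t^{1/\chi-2}(\chi t+\nu).$$

This is positive for $t\ge\nu$. For $t=\nu y$ with $0<y<1$, the modulus of the first term divided by the second term is

$$\frac{\chi^3(\nu y)^\gamma(1-y)}{1+\chi y},\qquad\gamma=\nu+\nu/\chi .$$

We have $y^\nu(1-y)\le\nu^\nu\chi^{-\chi}$. The arithmetic–geometric mean inequality with weights $1/\chi$ and $\nu/\chi$ gives $1+\chi y\ge\chi^{1/\chi}(\chi^2y/\nu)^{\nu/\chi}$. The ratio is therefore at most $\chi(\nu^2/\chi)^\gamma$.

Since $\chi\le e^\nu$, $\nu^2/\chi\le\frac12$ and $\gamma\ge\frac32\nu$, this is at most $(e/2^{3/2})^\nu<1$. Hence $\psi'>0$, and $S_\chi$ is strictly concave.

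### 3.2 The canonical distribution

The function $\psi$ increases from $-\infty$ to $+\infty$ on $(0,\infty)$. Let $G$ be its inverse. By strict concavity and $\phi'(0^+)=\infty$, the free energy of $S_\chi$ has a unique minimizer, which has full support. As in [7], it is

$$p(\sigma)=\exp[-G(a+\mathcal H(\sigma)/T)], \tag{4}$$

with $a$ fixed by normalization. From $\psi(t)\sim\frac12t^\chi$ and $\psi'(t)\sim\frac\chi2t^{\chi-1}$ we get

$$G(y)\sim(2y)^{1/\chi},\qquad G'(y)\sim\frac{G(y)}{\chi y}\qquad(y\to\infty). \tag{5}$$

### 3.3 Coarse graining

Divide the states into $K$ cells, and let $n(\sigma)$ be the size of the cell containing $\sigma$. For any $p$ and $y\ge0$, the states with $t>\ln n+y$ have total probability at most $Ke^{-y}$. Thus $\langle(t-\ln n)_+^\chi\rangle\le K\Gamma(\chi+1)$, and Minkowski's inequality gives

$$\langle t^\chi\rangle^{1/\chi}\le\langle(\ln n)^\chi\rangle^{1/\chi}+[K\Gamma(\chi+1)]^{1/\chi}. \tag{6}$$

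Taking $K=1$ shows that $\langle t^\chi\rangle=O((\ln W)^\chi)$. A function $\lambda$ as in Section 2 satisfies $\lambda(t)\le(\frac12+\delta)t^\chi+C_\delta$ for every $\delta>0$, so (B) follows. Property (A) is immediate.

## 4. Two-state systems

A spin of mean $m$ has Boltzmann–Gibbs entropy

$$\eta(m)=-\tfrac{1+m}2\ln\tfrac{1+m}2-\tfrac{1-m}2\ln\tfrac{1-m}2 .$$

In terms of $v=1-m^2\in[0,1]$ this is

$$s(v):=\eta(\sqrt{1-v})=\sum_{n\ge1}\frac{1-(1-v)^n}{2n(2n-1)}. \tag{7}$$

So $s$ is continuous, concave and strictly increasing on $[0,1]$, with $s'(v)=\operatorname{artanh}(m)/2m$. We extend it by $0$ for $v<0$ and by $\ln2$ for $v>1$. The phase diagram will be governed by

$$Q(v)=\frac{s(v)}{v\,s'(v)}=\frac{2m\,\eta(m)}{(1-m^2)\operatorname{artanh}m}. \tag{8}$$

**Lemma 1.** *$Q'>0$ on $(0,1)$, $Q(0^+)=1$, and $Q(1)=\ln4$.*

*Proof.* We use the classical comparison of two power series [15]. With $z=1-v$, Eq. (7) gives

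$$s'(v)=\sum_{k\ge0}\frac{z^k}{4k+2},\qquad\frac{s(v)}v=\sum_{k\ge0}z^k\int_0^1\frac{x^{2k}\,dx}{1+x}.$$

Hence $Q$ is the mean, under weights proportional to $z^k/(4k+2)$, of the numbers

$$Q_k=(4k+2)\int_0^1\frac{x^{2k}\,dx}{1+x}=2\int_0^1\frac{dy}{1+y^{1/(2k+1)}} .$$

These decrease strictly from $Q_0=\ln4$ to $1$. Consequently $z\,dQ/dz=\operatorname{Cov}(k,Q_k)<0$. At $z=0$ all the weight is on $k=0$. As $z\to1$ it escapes to infinity, because $\sum_k1/(4k+2)$ diverges. ∎

Integrating $Q\le\ln4$ gives $s(v)\le v^{1/\ln4}\ln2$. This sharp inequality is due to Topsøe [16], and Lemma 1 is a differential form of it.

## 5. Ferromagnetic Ising Model with Long-Range Interactions

### 5.1 The model

Place spins $\sigma_i=\pm1$ on a periodic cubic lattice of $N=L^d$ sites, and let $r_{ij}$ be the shortest Euclidean distance between sites $i$ and $j$. The Hamiltonian is

$$\mathcal H=\sum_{i<j}J_{ij}(1-\sigma_i\sigma_j),\qquad J_{ij}=J\,r_{ij}^{-\alpha},\quad J_{ii}=0, \tag{9}$$

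with $J>0$, $0\le\alpha<d$, and $\chi$ given by (1). Counting each pair twice would only double $J$. A Riemann sum gives

$$\kappa_N:=\sum_jJ_{ij}\sim\kappa N^{\chi-1},\qquad\kappa=J\int_{[-1/2,1/2]^d}|x|^{-\alpha}\,dx .$$

The matrix $A_{ij}=J_{ij}/\kappa_N$ is symmetric, with unit row sums. We use the variables

$$u=\frac{2\mathcal H}{N\kappa_N}=1-\frac{\sigma\cdot A\sigma}N\in[0,2],\qquad\mu=\frac1N\sum_i\sigma_i .$$

Since $1\le r_{ij}\le\sqrt d\,L/2$, there is a constant $c\in(0,1]$ such that

$$c/N\le A_{ij}\le\epsilon_N:=J/\kappa_N\to0\qquad(i\ne j). \tag{10}$$

The upper bound gives $\sum_{i,j}A_{ij}^2\le N\epsilon_N$. For a real vector $x$ with mean $\bar x$, the lower bound gives

$$|x|^2-x\cdot Ax=\tfrac12\sum_{i,j}A_{ij}(x_i-x_j)^2\ge c\,(|x|^2-N\bar x^2). \tag{11}$$

In particular, every configuration has $u\ge c(1-\mu^2)$.

### 5.2 The number of states

The next lemma is a microcanonical form of the known exactness of mean-field theory [4–6]. Its proof adapts the idea of conditioning on a few spins, known as correlation rounding [17].

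**Lemma 2.** *Uniformly in $v\in[0,2]$ and $q\in[0,1]$,*

$$\ln\#\{u\le v,\ \mu^2\le q\}\le N\,s\big(v-c(1-v-q)_+\big)+o(N), \tag{12}$$

$$\ln\#\{\mu^2\ge q\}\le N\,s(1-q)+\ln2 . \tag{13}$$

*For each $v\in[0,1]$ there are sets $B_N(v)$ with $\ln|B_N(v)|=Ns(v)+o(N)$, on which $u\to v$ uniformly.*

*Proof.* Eq. (13) is the usual bound on binomial tails.

For (12), let $\sigma$ be uniformly distributed on the set $B$ being counted. Independently, put each site in a set $U$ with probability $\rho=\epsilon_N^{1/3}$. Let $\mathbb E$ denote the average over both, and define

$$x=\mathbb E[\sigma\mid U,\sigma_U],\qquad\xi_i=\rho^{-1}\sum_{j\in U}A_{ij}\sigma_j .$$

For fixed $\sigma$, the variable $\xi_i$ has mean $(A\sigma)_i$ and variance at most $\rho^{-1}\sum_jA_{ij}^2$. The vector $Ax$ is the best mean-square predictor of $A\sigma$ from $(U,\sigma_U)$. Hence

$$\mathbb E|A(\sigma-x)|^2\le\mathbb E|A\sigma-\xi|^2\le N\epsilon_N/\rho=N\rho^2 .$$

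Since $\mathbb E\,\sigma\cdot Ax=\mathbb E\,x\cdot Ax$, the Cauchy–Schwarz inequality gives

$$\mathbb E\,x\cdot Ax\ge\mathbb E\,\sigma\cdot A\sigma-N\rho\ge N(1-v-\rho).$$

Put $y=\mathbb E|x|^2/N$. By Jensen's inequality $\mathbb E\,\bar x^2\le\min(y,q)$, so (11) yields $1-v-\rho\le y-c(y-q)_+$. In particular $y\ge1-v-\rho$. Inserting this in the last term, we find

$$1-y\le v-c(1-v-q)_++2\rho .$$

The chain rule and subadditivity of $S_{BG}$, followed by the concavity of $s$ on $[0,1]$, give

$$\ln|B|\le\rho N\ln2+\sum_i\mathbb E\,s(1-x_i^2)\le\rho N\ln2+N\,s(1-y).$$

Since $s$ is nondecreasing and uniformly continuous, (12) follows.

For the last assertion, take independent spins of mean $m=\sqrt{1-v}$. Then $u$ has mean $v$, and $\sigma\cdot A\sigma$ has variance at most $4N+2\sum A_{ij}^2=O(N)$. The set $B_N(v)$ on which $|u-v|$ and $|\mu-m|$ are both at most $N^{-1/4}$ has probability tending to one. For $m<1$, each of its elements has probability $e^{-Ns(v)+o(N)}$, which determines its size. For $m=1$, take the all-plus configuration alone. ∎

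### 5.3 Scaling laws

Define

$$\Phi_T(v)=\tfrac12[\kappa v-T\,s(v)^\chi],\qquad f(T)=\min_{0\le v\le1}\Phi_T(v). \tag{14}$$

The function $\Phi_T$ increases on $[1,2]$, so it has the same minimizers on $[0,2]$ as on $[0,1]$.

**Theorem 1.** *Let $S$ satisfy (A) and (B), and let $T>0$. Along any canonical sequence, $F/N^\chi\to f(T)$, and $(u,\mu^2)$ concentrates on the points $(v,1-v)$ for which $v$ minimizes $\Phi_T$. If the minimizer $v=1-m(T)^2$, with $m(T)\ge0$, is unique, then*

$$\frac E{N^\chi}\to\frac\kappa2\,[1-m(T)^2],\qquad\langle|\mu|\rangle\to m(T),\qquad\frac S{N^\chi}\to\frac12\,\eta(m(T))^\chi . \tag{15}$$

*Proof.* By (A), the uniform distribution on $B_N(v)$ has $F/N^\chi\to\Phi_T(v)$. Thus

$$\limsup_{N\to\infty}\ \inf_pF(p)/N^\chi\le f(T). \tag{16}$$

For the lower bound, set

$$b(v,q)=s\big(\min\{1-q,\ v-c(1-v-q)_+\}\big).$$

Fix $\delta>0$, and group the configurations into finitely many cells according to a fine grid in $(u,\mu^2)$. By Lemma 2 and the uniform continuity of $s$, we have $\ln n(\sigma)\le N[b(u,\mu^2)+\delta]$ for large $N$. Apply (6) and (B), and then let $\delta\to0$. Uniformly in $p$, we obtain

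$$F(p)/N^\chi\ge\langle\Psi(u,\mu^2)\rangle-o(1),\qquad\Psi(v,q)=\tfrac12[\kappa v-T\,b(v,q)^\chi]. \tag{17}$$

The pair $(u,\mu^2)$ lies in the compact set

$$D=\{(v,q)\in[0,2]\times[0,1]:\ v\ge c(1-q)\}.$$

On $D$ the function $\Psi$ is continuous, and $\Psi(v,q)\ge\Phi_T(v)\ge f(T)$ because $b(v,q)\le s(v)$. Together with (16), this proves the limit of $F$.

If $0<v\le1$ and $q\ne1-v$, then $b(v,q)<s(v)$. If $v=0$, the definition of $D$ forces $q=1$. So $\Psi$ equals $f(T)$ only at the points named in the theorem. By (17), a canonical sequence gives vanishing probability to the complement of any neighborhood of these points.

The first two limits in (15) follow because $u$ and $\mu$ are bounded. The third follows from $S=(E-F)/T$. ∎

For $S=S_\chi$, these are the scaling laws proposed in [7]. The theorem also applies to $\frac12S_{BG}^\chi$, which was set aside in [7] because its maximizers are Gibbs distributions. At fixed $T$, the two entropies have the same scaling functions.

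### 5.4 Phase diagram

If $\chi<\ln4$, let $v_f\in(0,1)$ be the unique root of $Q(v)=\chi$ given by Lemma 1. If $\chi\ge\ln4$, let $v_f=1$. Put

$$m_f=\sqrt{1-v_f},\qquad T_f=\frac{\kappa\,v_f}{s(v_f)^\chi},\qquad T_c=\frac{2\kappa}{\chi(\ln2)^{\chi-1}} . \tag{18}$$

**Theorem 2.** *The minimizer of $\Phi_T$ is unique for $T\neq T_f$. At $T_f$ there are exactly two minimizers, $0$ and $v_f$, so the transition is of first order, with latent heat $\frac12\kappa v_fN^\chi$. Moreover:*

*(i) For $T<T_f$, $m(T)=1$ and $f(T)=0$.*

*(ii) If $\alpha/d\le2-\ln4$, then $T_f=\kappa/(\ln2)^\chi$, and $m(T)=0$ for all $T>T_f$.*

*(iii) If $\alpha/d>2-\ln4$, then $T_f<T_c$. For $T_f<T<T_c$, $m(T)$ is the unique solution in $(0,m_f)$ of*

$$m=\tanh\frac{2\kappa m}{\chi T\,\eta(m)^{\chi-1}} . \tag{19}$$

*It decreases continuously from $m_f$ to $0$, and $m(T)=0$ for $T\ge T_c$.*

*Proof.* Let $g=s^\chi$, so that $\Phi_T(v)=\frac v2[\kappa-Tg(v)/v]$. We have

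$$\frac d{dv}\ln\frac gv=\frac1v\Big(\frac\chi Q-1\Big).$$

By Lemma 1, $g/v$ has a unique maximum on $(0,1]$. It is attained at $v_f$ and equals $\kappa/T_f$. Hence $\Phi_T>0=\Phi_T(0)$ on $(0,1]$ when $T<T_f$, and $\Phi_{T_f}$ is nonnegative and vanishes only at $0$ and $v_f$.

For $T>T_f$ and $0\le v<v_f$,

$$\Phi_T(v)\ge\tfrac12\kappa v\,(1-T/T_f)>\Phi_T(v_f).$$

The minimizers then lie in $[v_f,1]$, which settles (ii).

In case (iii), $Q>\chi$ on $(v_f,1)$. Since $g'=\chi g/(vQ)$, on this interval we have

$$\frac d{dv}\ln g'=\frac1v\Big(\frac\chi Q-1\Big)-\frac{Q'}Q<0 .$$

So $g'$ decreases strictly from $g'(v_f)=\kappa/T_f$ to $g'(1)=\kappa/T_c$. The minimizer is the unique root of $Tg'(v)=\kappa$ in this interval when $T<T_c$, and it is $v=1$ otherwise. The equation $Tg'(v)=\kappa$ is (19). ∎

Expanding (19) near the Curie point gives

$$m(T)^2\sim\frac{1-T/T_c}{\frac13-(\chi-1)/\ln4}\qquad(T\uparrow T_c).$$

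The case simulated in [7], $\chi=1.2$, falls under (iii). There Eqs. (8) and (18) give $m_f\approx0.98$, $T_f\approx1.26\,\kappa$ and $T_c\approx1.79\,\kappa$. The magnetization jump is only about two percent, which may explain why it was not reported. For $\alpha/d\le2-\ln4\approx0.614$, the jump goes from complete order to complete disorder.

### 5.5 The frozen phase and its melting at finite size

We now take $S=S_\chi$ and its exact minimizer (4). Let $w_N(T)$ be the probability that the system is in neither of its two ground states.

**Theorem 3.** *For fixed $T<T_f$,*

$$-\ln w_N(T)\sim(4\kappa/T)^{1/\chi}\,N^{1-1/\chi}. \tag{20}$$

*There is a sequence $T_N\to T_f$ such that, at $T=T_N(1+\tau/N)$ with $\tau$ fixed,*

$$w_N\to w(\tau)=\min\{1,\ e^{\tau s(v_f)/\chi}\}, \tag{21}$$

$$E/N^\chi\to\tfrac12\kappa v_f\,w(\tau),\qquad\langle|\mu|\rangle\to1-(1-m_f)\,w(\tau). \tag{22}$$

*Proof.* Define

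$$Y(T,a)=\sum_{\mathcal H(\sigma)>0}\exp[-G(a+\mathcal H(\sigma)/T)],$$

which increases with $T$ and decreases with $a$. The normalizing constant $a_N$ in (4) satisfies

$$w_N=Y(T,a_N)=1-2e^{-G(a_N)}, \tag{23}$$

so $a_N>a_0:=\psi(\ln2)$. We first estimate $Y$, uniformly for bounded $a$ and for $T$ in a compact subset of $(0,\infty)$.

*Low energies.* Consider a configuration whose minority spins form a set $X$ of size $k$, with $1\le k\le N/2$. Its energy is $2\sum_{i\in X,\,j\notin X}J_{ij}$, so (10) gives

$$\mathcal H\ge c\kappa_Nk,\qquad\mathcal H\ge2k\kappa_N(1-k\epsilon_N). \tag{24}$$

By (5) and the first bound, its weight is at most $\exp[-c_1N(k/N)^{1/\chi}]$ for a constant $c_1>0$. There are at most $2\exp[k\ln(eN/k)]$ such configurations, and $u\le\delta_0$ implies $k/N\le\delta_0/(2c)$.

Since $\chi>1$, we can choose $\delta_0\in(0,v_f)$ so that $z\ln(e/z)\le\frac12c_1z^{1/\chi}$ for $0<z\le\delta_0/(2c)$. The configurations with $u\le\delta_0$ and a given $k$ then contribute at most

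$$2\exp[-\tfrac12c_1k^{1/\chi}N^{1-1/\chi}].$$

For a large constant $k_0$, the sum of these terms over $k>k_0$ is negligible compared with (25) below. There are polynomially many configurations with $k\le k_0$. By (24) they have $\mathcal H\ge2\kappa_N(1-o(1))$, and $\mathcal H=2\kappa_N$ when $k=1$. The total contribution of $0<u\le\delta_0$ to $Y$ is therefore

$$\exp\!\big[-(1+o(1))\,(4\kappa/T)^{1/\chi}N^{1-1/\chi}\big]. \tag{25}$$

*Other energies.* For $u\ge\delta_0$, each weight equals $\exp[-N(\kappa u/T)^{1/\chi}+o(N)]$. Divide a closed set $V\subset[\delta_0,2]$ into short intervals and use (12) with $q=1$. The contribution of $u\in V$ is at most

$$\exp[-N\min_VI_T+o(N)],\qquad I_T(v)=(\kappa v/T)^{1/\chi}-s(v). \tag{26}$$

The function $I_T$ has the same sign as $\Phi_T$.

*The frozen phase.* For $T<T_f$, Eqs. (25) and (26) give $w_N\le Y(T,a_0)\to0$. By (23), $a_N\to a_0$. The contribution (26) is exponentially small in $N$, so (25) yields (20).

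*The transition.* For $T<T_f$ we have $Y(T,0)\to0$. For $T>T_f$ the set $B_N(v_f)$ shows that $Y(T,0)\to\infty$. Hence the equation $Y(T_N,0)=1$ defines a sequence $T_N\to T_f$. By (25) and (26), the terms of $Y(T_N,0)$ form a probability distribution that concentrates at $u=v_f$.

Now let $T=T_N(1+\tau/N)$ and fix $a$. For $u\ge\delta_0$, the number $y=\mathcal H/T_N$ is of order $N^\chi$. The mean value theorem and (5) give, uniformly on these states,

$$G(a+\mathcal H/T)-G(y)=\big[a-\tau y/N+O(y/N^2)\big]\frac{G(y)}{\chi y}\,(1+o(1))=-\frac\tau\chi\Big(\frac{\kappa u}{T_f}\Big)^{1/\chi}+o(1).$$

The term containing $a$ vanishes because $G(y)/y=O(N^{1-\chi})$. The right side is bounded, and $(\kappa v_f/T_f)^{1/\chi}=s(v_f)$. States with $0<u\le\delta_0$ are negligible by (25). Therefore, for every fixed $a$,

$$Y(T,a)\to\ell:=e^{\tau s(v_f)/\chi}.$$

Since $w_N\le\min\{1,Y(T,a_0)\}$, we have $\limsup w_N\le\min\{1,\ell\}$.

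Conversely, fix $a$. By (23), $w_N\ge Y(T,a)$ if $a_N\le a$, and $w_N\ge1-2e^{-G(a)}$ otherwise. So $\liminf w_N\ge\min\{\ell,\,1-2e^{-G(a)}\}$. Letting $a\to\infty$ proves (21).

Finally, these states form a canonical sequence at $T_f$, because $T\to T_f$ and $S_\chi=O(N^\chi)$. By Theorems 1 and 2, $(u,\mu^2)$ concentrates at $(0,1)$ and $(v_f,m_f^2)$. The range $0<u\le\delta_0$ has vanishing probability, by (25) with $a=a_0$. So the second point carries the weight $w(\tau)$, which proves (22). ∎

By (20), below $T_f$ the probability that even one spin disagrees with the others tends to zero. Equation (21) contrasts with the Gibbs theory of first-order transitions, where the weight of a phase crosses over along a smooth logistic curve [18]. Here the crossover keeps a corner at $\tau=0$.

### 5.6 Other entropies

One might hope to remove the freezing by giving up (B), and with it the trace form. Two standard requirements prevent this.

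**(K)** $S(p)\le S^{eq}(W)$ whenever $p$ is carried by $W$ states. This follows from the first three Khinchin axioms.

**(L)** $S$ is stable in the sense of Lesche [19]. That is, for every $\varepsilon>0$ there is $\delta>0$ such that, for all large $W$, distributions on $W$ states with $\sum|p-p'|\le\delta$ satisfy $|S(p)-S(p')|\le\varepsilon S^{eq}(W)$.

**Theorem 4.** *Let $S$ satisfy (A), (K) and (L). Suppose that, along a subsequence of a canonical sequence at temperature $T$, $u$ converges in probability to a constant $v_*$. Then $v_*$ minimizes $\Phi_T$. In particular, $v_*=0$ for $T<T_f$, and $v_*$ never lies in $(0,v_f)$.*

*Proof.* Fix $\delta>0$ and condition the distributions on $u\le v_*+\delta$. This changes them by $o(1)$ in total variation, so by (L) it changes $S$ by $o(N^\chi)$. By (12), the conditioned distributions are carried by at most $\exp[Ns(v_*+\delta)+o(N)]$ states. Then (K) and (A) give

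$$\limsup S/N^\chi\le\tfrac12\,s(v_*+\delta)^\chi .$$

Letting $\delta\to0$, we obtain $\liminf F/N^\chi\ge\Phi_T(v_*)$. The bound (16) used only (A), so $\Phi_T(v_*)\le f(T)$. The remaining statements follow from Theorem 2. ∎

Stability cannot be omitted. If $W_p$ is the number of states with $p>0$, the discontinuous functional $\frac12(\ln W_p)^{\chi-1}S_{BG}(p)$ satisfies (A) and (K). Its free energy is minimized by the Gibbs distribution at temperature $\frac12T(N\ln2)^{\chi-1}$, which has the Curie–Weiss behavior [4–6].

## 6. Conclusions

The weakly nonextensive ensemble of [7] has a thermodynamic limit at intensive temperature for every $d$ and every $0\le\alpha<d$. Its free energy is (3), and its phase diagram changes type at $\alpha/d=2-\ln4$.

The freezing has a simple origin. Flipping a small fraction $z$ of the spins costs an energy of order $zN^\chi$. It gains an entropy of order at most $[z\ln(1/z)]^\chi N^\chi$. For $\chi=1$ the logarithm makes such excitations favorable at every positive temperature. For $\chi>1$ the cost dominates when $z$ is small, so the ordered state can only melt by a jump. Theorem 4 shows that a stable entropy obeying the first three Khinchin axioms and scaling like the energy must either reproduce this behavior or lose self-averaging of the energy.

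We have not determined the rate of convergence in (15) or the size of the shift $T_N-T_f$. Both would be needed for a quantitative comparison with simulations at $N\le3000$.
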